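# Vertex Operators of the Elliptic Algebra $U_{q,p}(\widehat{\mathfrak g})$ at Arbitrary Level and the Factorization of the $L$-operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kojima and Konno realized the level one vertex operators of $U_{q,p}(\widehat{\mathfrak{sl}}_N)$ by free fields and half currents, and showed that their product is the $L$-operator. We extend this to every untwisted affine Lie algebra and to arbitrary level $c$. The vector representation is replaced by a module whose lowest weight is proportional to the level. The factorization $L=\Psi^*\Phi$ holds for every complex $c$ and every highest weight module. For integrable modules, and for all highest weight modules when $q^{2c}\notin q^{\mathbb Z}$, we also obtain the half current formulas and the commutation relations. Finally, on an integrable module of level $k$, the $L$-operator of a Kirillov–Reshetikhin module of level $l$ is a finite sum of products of vertex operators exactly when $l\le k$. The elliptic nome is a formal variable throughout.

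## 1 Introduction

The algebraic analysis of face models rests on two families of operators. Type I vertex operators describe local operators, and type II vertex operators create excitations. For the $A^{(1)}_{N-1}$ model they were bosonized in [AJMP, FKQ]. Kojima and Konno [KK] derived these formulas from the elliptic algebra $U_{q,p}(\widehat{\mathfrak{sl}}_N)$. They built an $L$-operator from half currents and proved three statements for the vector representation at level $c=1$.

- One component of each vertex operator is an exponential of free bosons, and the others are its products with half currents (Theorem 6.2 there).
- The vertex operators satisfy commutation relations with elliptic $R$-matrices (Theorem 6.4).
- The $L$-operator is the product of a type II and a type I vertex operator (Theorem 6.5). This is an elliptic form of Miki's construction [Mi, FIJKMY].

They deduced the dynamical $RLL$-relation at $c=1$.

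Konno [K2] later proved the equivalence of the current and $RLL$ presentations for $\widehat{\mathfrak{gl}}_N$. Level one vertex operators were found for $A_2^{(2)}$ in [KK2] and, assuming the existence of the $L$-operator, for $B_N^{(1)}$ in [KO]. At higher level, free field constructions are given for $\widehat{\mathfrak{sl}}_2$ in [K1, JKOS2], and dressed primary fields for $\widehat{\mathfrak{sl}}_N$ in [CD]. We have not found the three statements above in the literature for higher rank and higher level.

Here we remove the restrictions on the type and the level. Fix a node $i$ of the Dynkin diagram, and let $W$ be the simple module whose lowest $\ell$-weight is $q^{-c}(u-q^c)/(u-q^{-c})$ at $i$ and trivial elsewhere. At positive integer level it is a Kirillov–Reshetikhin (KR) module. For $\widehat{\mathfrak{sl}}_N$, $i=N-1$ and $c=1$ it is the vector representation. Theorem 5.1 extends the three statements to $W$. Theorem 6.2 treats KR modules whose level differs from that of the module acted on. In particular, it factorizes the $L$-operator of the vector representation of $\widehat{\mathfrak{sl}}_N$ at every positive integer level.

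Our strategy reverses that of [KK]. We write the extremal components as a spectral flow times a boson exponential, and generate the other components by the adjoint action. We prove the factorization first, and then use it to show that the components span a simple module. A triangular dynamical twist carries the result to the elliptic algebra.

Several ideas are borrowed. The classical model of our extremal components is Li's construction of simple currents [Li]. The polynomial $Q(x)$ in Section 4 is a Baxter polynomial in the sense of [FH], and the modules $W$ come from [HJ, MY]. Twists built from half currents go back to [EF], and moving a twistor by the braid group to [EV]. For perfect crystals, existence and uniqueness of trigonometric vertex operators follow from [DJO]. The $RLL$-relation itself is a formal consequence of twisting [JKOS1], and we do not claim it as new.

Section 2 collects facts on $U_q(\widehat{\mathfrak g})$, and Section 3 introduces the half currents and the $L$-operator. Sections 4 and 5 treat the trigonometric and the elliptic vertex operators. Section 6 concerns integrable modules and lists what remains open. Three longer proofs are in the appendices.

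## 2 The Quantum Affine Algebra $U_q(\widehat{\mathfrak g})$

### 2.1 Notations

Let $\mathfrak g$ be a simple Lie algebra with simple roots $\alpha_j$ $(j\in I)$ and root lattice $Q$. Let $\widehat{\mathfrak g}$ be its untwisted affinization, with extra node $0$. We put $d_j=(\alpha_j,\alpha_j)/2$, normalized by $\min d_j=1$, and define $\omega_j$ by $(\omega_j,\alpha_l)=\delta_{jl}$. We fix a transcendental number $q$ with $0<|q|<1$ and a value of $\log q$, and set $q_j=q^{d_j}$.

Let $U=U_q(\widehat{\mathfrak g})$, without derivation. It has central element $C=K_\delta$, antipode $S$ and coproduct
$$\Delta(E_j)=E_j\otimes1+K_j\otimes E_j,\qquad \Delta(F_j)=F_j\otimes K_j^{-1}+1\otimes F_j .$$
An element of affine weight $\beta+m\delta$, $\beta\in Q$, has *weight* $\beta$ and *degree* $m$. The weight and degree of a two-fold tensor are those of its first leg.

We use the Drinfeld generators $x^\pm_{j,l},h_{j,m}$ of [B, Theorem 4.7], with $x_j^\pm(w)=\sum_l x^\pm_{j,l}w^{-l}$. Let $\tilde b(m)$ be the inverse of the matrix $(q^{m(\alpha_j,\alpha_l)}-q^{-m(\alpha_j,\alpha_l)})_{j,l\in I}$, and put
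$$H_{j,m}=(q_j-q_j^{-1})C^{m/2}h_{j,m},\qquad H^j_m=m\sum_l\tilde b_{jl}(m)H_{l,m}.$$
Then
$$\begin{gathered}[H^j_m,H_{l,n}]=\delta_{jl}\delta_{m+n,0}(C^m-C^{-m}),\\
[H^j_m,x_l^+(w)]=\delta_{jl}C^{\min(m,0)}w^mx_l^+(w),\qquad
[H^j_m,x_l^-(w)]=-\delta_{jl}C^{\max(m,0)}w^mx_l^-(w),\end{gathered}\tag{2.1}$$
$$(w_1-q^{\pm(\alpha_j,\alpha_l)}w_2)\,x_j^\pm(w_1)x_l^\pm(w_2)=(q^{\pm(\alpha_j,\alpha_l)}w_1-w_2)\,x_l^\pm(w_2)x_j^\pm(w_1).\tag{2.2}$$
Let $\mathcal N^\pm$ be the subalgebra generated by the $x^\pm_{j,l}$ and $C^{\pm1}$. Let $\mathcal N^\pm_\circ$ be the span of its elements of nonzero weight.

### 2.2 The universal $R$-matrix

Let $\tau$ be the translation by $2\rho^\vee$ and $T$ the corresponding braid automorphism. It fixes $C$ and the $H_{j,m}$, and sends $x^\pm_{j,l}$ to $x^\pm_{j,l\mp2}$. On tensors it acts in every leg. We use three known facts.

**(a)** [B, §5; KT; EKP, §3] There is an element $J\in1+\mathcal N^-_\circ\hat\otimes\mathcal N^+_\circ$ with
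$$T\Delta T^{-1}=J\Delta J^{-1},\qquad J^{12}(\Delta\otimes1)J=J^{23}(1\otimes\Delta)J .$$
It is an ordered product of $q$-exponentials, one for each root $m\delta-\alpha$ with $\alpha>0$ and $1\le m\le(2\rho^\vee,\alpha)$. The element $J_n=T^{n-1}(J)\cdots T(J)J$ satisfies the same identities for $T^n$.

**(b)** [KT; Da] Let $\Omega$ be the canonical element of the affine Cartan subalgebra. The universal $R$-matrix is
$$\mathcal R=q^{-\Omega}\mathcal C=\mathcal A^{21}q^{-\Omega}\mathcal C_0\mathcal J,\tag{2.3}$$
where
$$\mathcal J=\cdots T^2(J)T(J)J,\quad \mathcal A=T^{-1}(J)T^{-2}(J)\cdots,\quad \mathcal C_0=\exp\Big(-\sum_{m>0,\,j}C^{-m}H^j_m\otimes C^mH_{j,-m}\Big).$$
The part of weight $-\alpha_j$ in $\mathcal J$, resp. $\mathcal A$, is $-(q_j-q_j^{-1})\sum x^-_{j,l}\otimes x^+_{j,-l}$, summed over $l>0$, resp. $l\le0$.

**(c)** [Da, Proposition 7.1] Put $\Delta^0(H_{j,m})=H_{j,m}\otimes C^{\min(m,0)}+C^{\max(m,0)}\otimes H_{j,m}$. All terms of $\Delta(H_{j,m})-\Delta^0(H_{j,m})$ have weight in $-Q_+\setminus\{0\}$.

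**Lemma 2.1.** For $H=H_{j,m}$ we have $\Delta(H)=\mathcal J^{-1}\Delta^0(H)\mathcal J=\mathcal A\Delta^0(H)\mathcal A^{-1}$. Moreover
$$\Delta(H)\in\Delta^0(H)+\mathcal N^-_\circ\otimes\mathcal N^+_\circ,\quad
\Delta(x^+_{j,l})\in x^+_{j,l}\otimes1+U\otimes\mathcal N^+_\circ,\quad
\Delta(x^-_{j,l})\in1\otimes x^-_{j,l}+\mathcal N^-_\circ\otimes U.\tag{2.4}$$

*Proof.* By (a), $J_n\Delta(H)=T^n(\Delta H)J_n$. Applying $T^{-n}$ gives $T^{-n}(J_n)\,T^{-n}(\Delta H)=\Delta(H)\,T^{-n}(J_n)$. By (c), the degrees in $T^{\pm n}(\Delta H-\Delta^0H)$ tend to $\pm\infty$. Letting $n\to\infty$ in each degree proves the first assertion.

The first inclusion follows, because $H$ normalizes $\mathcal N^\pm_\circ$. The other two hold for $l=0$, and commutators with $\Delta(H^j_{\pm1})$ extend them to all $l$. Q.E.D.

### 2.3 Modules and intertwining operators

A module of *level* $c\in\mathbb C$ is a weight module on which $C$ acts as $\gamma=q^c$. We call it *bounded* if it carries a diagonalizable *depth* operator $D$, with $[D,x]=-(\deg x)x$, whose spectrum on each weight space lies in a set $a+\mathbb Z_{\ge0}$. Highest weight modules are bounded.

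Let $\overline M$ be the module obtained by completing each weight space of $M$ in the depth. A map $X:M\to\overline{M'}$ of definite weight defines the field $X(z)=z^DXz^{-D}$. A product of fields is a formal series. We call it *polynomial*, resp. *rational*, if every matrix element is a Laurent polynomial, resp. the expansion of a rational function, up to an overall monomial with complex exponents. Square brackets denote the value of such a function at a point.

An *auxiliary module* $W$ is a level zero module with finite dimensional weight spaces and weights in a cone $\mu+Q_+$. Its graded dual $W^*$ is a right module. On $W_z$ an element $x$ acts as $z^{\deg x}x$.

Remove the derivation part of $q^{\mp\Omega}$ from the left of $\mathcal R$ and $(\mathcal R^{21})^{-1}$, and evaluate on $W_z\otimes M$. This gives operators $L^\pm(z)$ with entries $L^\pm_{ab}(z)$, for $a\in W^*$ and $b\in W$. With $P$ the flip,
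$$PL^\pm(z):W_z\otimes M\to M\otimes W_{\gamma^{\pm1}z}$$
is an intertwiner.

Type I and type II vertex operators are intertwiners $\Phi(z):M\to M'\otimes W_z$ and $\Psi^*(z):W_z\otimes M'\to M$. Their components at $z=1$ satisfy
$$\Phi_ax=\sum x_{(1)}\Phi_{ax_{(2)}},\qquad x\Psi^*_b=\sum\Psi^*_{x_{(1)}b}\,x_{(2)}.\tag{2.5}$$
Equivalently, $a\mapsto\Phi_a$ and $b\mapsto\Psi_b^*$ are homomorphisms for the adjoint actions
$$X\cdot x=\sum S(x_{(1)})Xx_{(2)},\qquad x\cdot X=\sum x_{(1)}XS(x_{(2)}).$$
In this form $a$ and $b$ may run over any right and left modules.

## 3 Half Currents and the $L$-operator

### 3.1 The twistor

We treat $t^\beta=q^{2(\lambda-\rho,\beta)}$, for $\beta$ in the affine root lattice, as monomials in indeterminates. We set
$$p^*=t^\delta,\qquad p=p^*\gamma^2 .$$
Coefficients are power series in $p^*$ over $\mathbb C(t^{\alpha_j}:j\in I)$. They may depend on the weights of the vectors acted on. "Polynomial" and "rational" are now meant modulo each power of $p^*$.

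The shift $\lambda+h^{(n)}$ replaces $t^\beta$ by $t^\beta K_\beta^2$, with $K_\beta$ in the $n$-th leg. The shift $\lambda+h$ refers to the bounded module, and turns $p^*$ into $p$. Let $\theta$ act on the first leg of a tensor by $x\mapsto t^\beta K_\beta xK_\beta$, for $x$ of affine weight $\beta$.

**Proposition 3.1.** There is an invertible series $\mathcal F=\mathcal F(\lambda)$ in $U\otimes U$, of total affine weight zero, with
$$\mathcal F^{12}(\lambda)\,(\Delta\otimes1)\mathcal F(\lambda)=\mathcal F^{23}(\lambda+h^{(1)})\,(1\otimes\Delta)\mathcal F(\lambda),\tag{3.1}$$
$$\mathcal F\mathcal A=\theta(\mathcal F\mathcal J^{-1}\mathcal C_0^{-1}).\tag{3.2}$$
Its weights lie in $-Q_+$, and its terms of degree $m$ are divisible by $p^{*|m|}$. Modulo any power of $p^*$, its part of a given weight is a finite tensor. Its part of weight zero is
$$\mathcal F^0=\exp\Big(\sum_{m>0,\,j}\frac{(p^*C^2)^m}{1-(p^*C^2)^m}\,C^{-m}H^j_m\otimes C^mH_{j,-m}\Big).\tag{3.3}$$

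Appendix A obtains $\mathcal F$ as a limit of translates of the twistor of $\mathcal B_{q,\lambda}(\widehat{\mathfrak g})$. In all the products below, each matrix element is a finite sum modulo each power of $p^*$, because the weights of $W$ are bounded below.

### 3.2 The Gauss decomposition

The elliptic currents of [JKOS2, KK] are, in our notation,
$$e_j(w)=\exp\Big(-\sum_{m>0}\frac{p^{*m}\gamma^m}{1-p^{*m}}H_{j,-m}w^m\Big)x_j^+(w),\qquad
f_j(w)=x_j^-(w)\exp\Big(\sum_{m>0}\frac{p^m\gamma^{-m}}{1-p^m}H_{j,m}w^{-m}\Big).$$
Let $L(z,\lambda)$ and $R(x,\lambda)$ be the images of $\mathcal F^{21}\mathcal R\mathcal F^{-1}$ on $W_z\otimes M$ and $W_x\otimes W$, with the derivation part removed as before.

**Proposition 3.2.** For every auxiliary module $W$ and bounded module $M$,
$$R^{12}(z_1/z_2,\lambda+h)L^1(z_1,\lambda)L^2(z_2,\lambda+h^{(1)})=L^2(z_2,\lambda)L^1(z_1,\lambda+h^{(2)})R^{12}(z_1/z_2,\lambda).\tag{3.4}$$
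Moreover $L=\mathbf F\mathbf K\mathbf E$. Here $\mathbf K$ is an exponential of bosons that preserves the weights of $W$, and $\mathbf F-1$, resp. $\mathbf E-1$, raises, resp. lowers, them. The entries of $\mathbf E$ are series in the modes of the $e_j(w)$, and those of $\mathbf F$ are series in the modes of the $f_j(w)$. The part of $\mathbf E$ of weight $-\alpha_j$ is
$$-(q_j-q_j^{-1})\sum_{l\in\mathbb Z}z^l\,f_{j,l}\big(1-t^{-\alpha_j}q_j^2K_j^{-2}p^{*l}\big)^{-1}\otimes e_{j,-l}.\tag{3.5}$$

The relation (3.4) follows from (3.1), as in [JKOS1, §4]. The rest is proved in Appendix B. We call the entries of $\mathbf E$ and $\mathbf F$ the *half currents*.

Put $\Theta_p(x)=(x;p)_\infty(p/x;p)_\infty(p;p)_\infty$. Kronecker's formula
$$\sum_{l\in\mathbb Z}\frac{x^l}{1-ap^{*l}}=\frac{(p^*;p^*)_\infty^3\,\Theta_{p^*}(ax)}{\Theta_{p^*}(a)\,\Theta_{p^*}(x)}$$
turns (3.5) into an integral of $e_j(w)$ against a theta kernel, as in [KK, Definition 4.1].

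### 3.3 Intertwining relations

The elliptic vertex operators are
$$\Phi(z,\lambda)=\mathcal F(\lambda)\Phi(z),\qquad\Psi^*(z,\lambda)=\Psi^*(z)\mathcal F(\lambda)^{-1}.$$
From (3.1) and $(1\otimes\Delta)\mathcal R=\mathcal R^{13}\mathcal R^{12}$ one gets, as in [JKOS1, §4],
$$\Phi^3(\gamma z_2,\lambda)L^1(z_1,\lambda)=R^{13}(z_1/z_2,\lambda+h)L^1(z_1,\lambda)\Phi^3(\gamma z_2,\lambda+h^{(1)}),\tag{3.6}$$
$$L^1(z_1,\lambda)\Psi^{*2}(z_2,\lambda+h^{(1)})=\Psi^{*2}(z_2,\lambda)L^1(z_1,\lambda+h^{(2)})R^{12}(z_1/z_2,\lambda).\tag{3.7}$$

## 4 Vertex Operators of $U_q(\widehat{\mathfrak g})$

Fix $i\in I$, a level $c$ and a bounded module $M$ of level $c$. Some statements need one of two assumptions.

- **(I)** $M$ is an irreducible integrable highest weight module of level $k\ge1$, so that $c=d_0k$.
- **(II)** $\gamma^2\notin q^{\mathbb Z}$.

### 4.1 The auxiliary module

From now on $W$ is the simple level zero module generated by a vector $w_0$ of weight $\mu=-c\,\omega_i$ with
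$$\mathcal N^-_\circ w_0=0,\qquad H_{j,m}w_0=\eta_{j,m}w_0,\qquad\eta_{j,m}=-\delta_{ij}\frac{\gamma^m-\gamma^{-m}}m.\tag{4.1}$$
The index $0$ stands for $w_0$ or for the dual covector.

The two Cartan currents at node $j$ act on $w_0$ by the two expansions of $\eta_j(u)$, where $\eta_i(u)=\gamma^{-1}(u-\gamma)/(u-\gamma^{-1})$ and $\eta_j=1$ for $j\ne i$. Since $W$ is simple, the relation for $[x^+,x^-]$ gives
$$(w-\gamma^{-1})x_i^+(w)w_0=0,\qquad x_j^+(w)w_0=0\quad(j\ne i).\tag{4.2}$$

We use the $\ell$-weights $Y_{j,a}$ and $A_{j,a}$ of [FR]. Multiplying an $\ell$-weight by $A_{j,a}$ adds $a^m$ to the eigenvalue of $H^j_m$. The monomial $A_{j,a}$ is $Y_{j,aq_j}Y_{j,aq_j^{-1}}$ times factors $Y^{-1}_{l,aq^n}$ with $|n|<d_j$. A simple module is finite dimensional exactly when its lowest $\ell$-weight is a product of $Y^{-1}$'s [CP].

For $\gamma=q_i^s$ with $s$ a positive integer, $\eta=\prod_{n=1}^sY^{-1}_{i,q_i^{2n-s-1}}$ and $W$ is a KR module. This is the situation in case (I).

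**Lemma 4.1.** Let $V$ be generated by a vector satisfying (4.1) and (4.2).

1. The weight spaces of $V$ are finite dimensional. Each $\ell$-weight other than $\eta$ has the form $\eta\prod A_{j,a}$, with all $a\in\gamma^{-1}q^{\mathbb Z}$ and with $A_{i,\gamma^{-1}}$ among the factors.
2. If $\gamma=q_i^s$, $s\ge1$, and $V$ is finite dimensional, then $V$ and $V\otimes V$ are simple.

*Proof.* Consider $x^+_{j_1}(w_1)\cdots x^+_{j_r}(w_r)w_0$. Moving the $n$-th current to the right by (2.2) shows that this series is killed by
$$(w_n-\gamma^{-1})\prod_{n'>n}(w_n-q^{(\alpha_{j_n},\alpha_{j_{n'}})}w_{n'}).$$
It vanishes unless $j_r=i$. These $r$ equations define a finite scheme, whose points have coordinates in $\gamma^{-1}q^{\mathbb Z}$ and last coordinate $\gamma^{-1}$. With (2.1) this proves 1.

For 2 we use the standard argument for KR modules [Na, He]. The $\ell$-weights of $V\otimes V$ are products of those of $V$. In an $\ell$-weight of $V$ or $V\otimes V$ other than the lowest, choose a factor $A_{j,q^n}$ with $n-d_j$ minimal. Then $n-d_j\le-d_i(s+1)$. So $Y_{j,q^{n-d_j}}$ is cancelled neither by $\eta$ nor by another factor $A$. Such a monomial is not the lowest $\ell$-weight of a simple subquotient. Q.E.D.

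**Lemma 4.2.** Assume (I) or (II). Then $W\otimes W$ is simple.

Case (I) is Lemma 4.1, and case (II) is proved in Appendix C.

It follows that $W_x\otimes W$ is generated by $w_0\otimes w_0$ over the rational functions regular at $x=1$, and likewise for its dual. Let $\varrho(x)$ be the eigenvalue of $\mathcal R$ on this vector. The intertwiner $\check R(x)=P\mathcal R/\varrho(x)$ fixes the generator. Hence it is rational, regular at $x=1$, and $\check R(1)=1$.

### 4.2 Free fields

Let $\chi$ be the automorphism of $U$ that fixes $C$ and the $H_{j,m}$ and satisfies
$$\chi(x_j^\pm(w))=(-w)^{\mp\delta_{ij}}x_j^\pm(w),\qquad\chi(K_j)=C^{-\delta_{ij}}K_j .$$
Up to signs it is the braid automorphism $T_{\omega_i}$ of [B].

Define a bounded module $M^+$ and a bijection $\Sigma:M\to M^+$ by $\Sigma x=\chi(x)\Sigma$ and $D\Sigma=\Sigma(D+\omega_i)$. Here $\omega_i$ acts on a vector of weight $\nu$ as $(\omega_i,\nu)$. The map $\Sigma$ has weight $-\mu$. Define $M^-$ by $(M^-)^+=M$. In case (I), Lusztig's braid operators show that $M^\pm$ again satisfy (I).

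We set
$$\begin{aligned}\phi&=\phi_-\phi_+\Sigma,&\phi_-&=\exp\sum_{m>0}\frac{\gamma^m}mH^i_{-m},&\phi_+&=\exp\Big(-\sum_{m>0}\frac1mH^i_m\Big),\\
\psi&=\psi_-\psi_+\Sigma^{-1},&\psi_-&=\exp\Big(-\sum_{m>0}\frac1mH^i_{-m}\Big),&\psi_+&=\exp\sum_{m>0}\frac{\gamma^{-m}}mH^i_m .\end{aligned}$$
By (2.1), both $\phi x_i^+(w)$ and $x_i^+(w)\phi$ equal $(1-w^{-1})\phi_-x_i^+(w)\phi_+\Sigma$. The computation for $\psi$ and $x_i^-(w)$ is the same. Hence $\phi$ commutes with $\mathcal N^+$ and $\psi$ commutes with $\mathcal N^-$. In the same way,
$$[\phi,H_{j,m}]=\gamma^{\max(m,0)}\eta_{j,m}\phi,\qquad[H_{j,m},\psi]=\gamma^{\min(m,0)}\eta_{j,m}\psi,\tag{4.3}$$
$$(w-\gamma^{-1})x_i^+(w)\psi=\gamma^{-1}(w-\gamma)\psi x_i^+(w),\qquad[x_j^+(w),\psi]=0\quad(j\ne i).\tag{4.4}$$

Put
$$\xi(x)=\exp\sum_{m>0}\tilde b_{ii}(m)(\gamma^m-\gamma^{-m})\frac{x^m}m,\qquad\kappa=c\,(\omega_i,\omega_i),\qquad\rho_\pm(z_1,z_2)=z_1^{-\kappa}\xi(\gamma^{\pm1}z_2/z_1).$$
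Normal ordering shows that $\rho_+(z_1,z_2)\phi(z_1)\phi(z_2)$ and $\rho_-(z_1,z_2)\psi(z_1)\psi(z_2)$ are polynomial and symmetric in $z_1,z_2$. It also gives
$$\frac{\psi(z_1)\phi(z_2)}{\xi(z_2/z_1)}=\Big(\frac{z_2}{z_1}\Big)^\kappa\frac{\phi(z_2)\psi(z_1)}{\xi(z_1/z_2)}
=\psi_-(z_1)\phi_-(z_2)\psi_+(z_1)\phi_+(z_2)\Big(\frac{z_2}{z_1}\Big)^{\omega_i}.\tag{4.5}$$

At $z_2=\gamma z_1$ the positive modes in (4.5) cancel, and at $z_2=\gamma^{-1}z_1$ the negative modes cancel. On the other hand, only $q^{-\Omega}\mathcal C_0$ in (2.3) contributes to $L^\pm_{00}$. Comparing the two, we find that (4.5) at $(z_1,z_2)=(z,\gamma^{\pm1}z)$ equals $L^\pm_{00}(z)$, namely
$$L^+_{00}(z)=\gamma^{\omega_i}\exp\sum_{m>0}\frac{\gamma^{2m}-1}mH^i_{-m}z^m,\qquad
L^-_{00}(z)=\gamma^{-\omega_i}\exp\sum_{m>0}\frac{\gamma^{-m}-\gamma^m}mH^i_mz^{-m}.\tag{4.6}$$

### 4.3 The factorization

Let $\mathcal V=U\cdot\psi$ and $\mathcal V'=\phi\cdot U$ be the modules generated under the adjoint actions.

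Since $\Delta(\mathcal N^-)\subset\mathcal N^-\otimes U$ and $\psi$ commutes with $\mathcal N^-$, we have $\mathcal N^-_\circ\cdot\psi=0$. In $H_{j,m}\cdot\psi$ we can likewise move the first legs in $\mathcal N^-_\circ$ through $\psi$. Using (2.4) and $\sum H_{(1)}S(H_{(2)})=0$, we obtain
$$H_{j,m}\cdot\psi=\gamma^{-\min(m,0)}[H_{j,m},\psi]=\eta_{j,m}\psi .$$
So $\psi$ satisfies (4.1), and there is a surjection $\mathcal V\to W$, $b\mapsto\bar b$. In the same way there is a surjection $\mathcal V'\to W^*$, $a\mapsto\bar a$.

We write $\Psi^*_b$ and $\Phi_a$ for the elements $b\in\mathcal V$ and $a\in\mathcal V'$ regarded as operators. They satisfy (2.5).

**Proposition 4.3.** For every $c$ and every bounded $M$, the series $\xi(z_2/z_1)^{-1}\Psi^*_b(z_1)\Phi_a(z_2)$ is polynomial. At $z_2=\gamma^{\pm1}z_1$ it equals $L^\pm_{\bar a\bar b}(z_1)$.

*Proof.* Suppose that operators $X_{ab}$ satisfy
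$$\sum z_2^{\deg x_{(2)}}x_{(1)}X_{ax_{(2)},b}=\sum z_1^{\deg x_{(1)}}X_{a,x_{(1)}b}\,x_{(2)}\qquad(x\in U).\tag{4.7}$$
Define the height of a homogeneous $a$ or $b$ as the height of its weight above $\mu$.

Take $x=x^+_{j,l}$ and the lowest $a$. By (2.4), the identity expresses $X_{0,x^+_{j,l}b}$ through operators $X_{0b'}$ with $b'$ of height at most that of $b$. Next take $x=x^-_{j,l}$. The identity then expresses $X_{ax^-_{j,l},b}$ through operators $X_{a'b'}$ with $a'$ of height at most that of $a$.

By induction, $X_{ab}$ is a finite sum $\sum uX_{00}u'$, with $u,u'\in U[z_1^{\pm1},z_2^{\pm1}]$ depending only on $a$ and $b$. The given series satisfies (4.7), and so does $L^\pm_{\bar a\bar b}(z_1)$ at $z_2=\gamma^{\pm1}z_1$. Their lowest components agree by (4.5) and (4.6). Q.E.D.

**Proposition 4.4.** Assume (I) or (II). Then $\mathcal V=W$ and $\mathcal V'=W^*$.

*Proof.* Suppose that $\mathcal V\to W$ has a kernel, and let $Y$ be a nonzero weight space of the kernel of minimal height. Then $\mathcal N^-_\circ\cdot Y=0$. By (2.4) and (2.5),
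$$[H_{j,m},y]=\gamma^{\min(m,0)}H_{j,m}\cdot y\qquad(y\in Y).$$
Consider the operator
$$Q(x)=\xi(x)^{-1}\exp\Big(-\sum_{m>0}\frac{x^m}mH^i_{-m}\Big)$$
on $\mathcal V$. By (2.1) it multiplies $x^+_{j_1}(w_1)\cdots x^+_{j_r}(w_r)\cdot\psi$ by $\prod_{n:\,j_n=i}(1-x/w_n)$. So it is a polynomial in $x$ on each weight space.

Moving $\phi_-(z_2)$ to the left gives, for $y\in Y$,
$$\xi(z_2/z_1)^{-1}y(z_1)\phi(z_2)=\phi_-(z_2)\,\big(Q(z_2/z_1)y\big)(z_1)\,\phi_+(z_2)\,\Sigma z_2^{\omega_i}.$$
By Proposition 4.3 the left side vanishes at $z_2=\gamma^{\pm1}z_1$. The outer factors on the right are invertible. Therefore
$$Q(\gamma)Y=Q(\gamma^{-1})Y=0.\tag{4.8}$$

In height one, $Q(x)$ is $1$ or $1-xB$ for an operator $B$. Since $\gamma^2\ne1$, (4.8) excludes height one. Thus $\psi$ satisfies (4.2), and Lemma 4.1 applies to $\mathcal V$.

In case (II), the eigenvalues of $Q(\gamma)$ are products of factors $1-\gamma/a$ with $a\in\gamma^{-1}q^{\mathbb Z}$. They are nonzero, which contradicts (4.8).

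In case (I), the depth spaces of $M$ and $M^+$ are finite dimensional $U_q(\mathfrak g)$-modules. Each graded component of $\psi$ is therefore a lowest weight vector of weight $\mu$ in a finite dimensional module. Hence $U_q(\mathfrak g)\cdot\psi$ is finite dimensional, and the $E_j$ $(j\in I)$ act locally nilpotently on $\mathcal V=U\cdot\psi$. The weights of $\mathcal V$ are then Weyl invariant and bounded below, so $\mathcal V$ is finite dimensional. It is simple by Lemma 4.1, a contradiction.

For $\mathcal V'$, exchange left and right, and $\mathcal N^+$ and $\mathcal N^-$. Move $\psi_+(z_1)$ to the right in $\psi(z_1)y(z_2)$. This produces the polynomial $\prod_{j_n=i}(1-xw_n)$, which again kills $Y$ at $x=\gamma^{\pm1}$. The rest of the argument is unchanged. Q.E.D.

## 5 Vertex Operators of $U_{q,p}(\widehat{\mathfrak g})$

We twist the operators $\Phi$ and $\Psi^*$ of Section 4 as in Section 3.3, and put $\check R(x,\lambda)=PR(x,\lambda)/\varrho(x)$.

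**Theorem 5.1.** Let $i\in I$ and $c\in\mathbb C$, and let $M$ be a bounded module of level $c$.

**(1) Free fields.** Up to constant factors coming from normal ordering, the lowest components are
$$\Phi_0(z,\lambda)=\exp\Big(\sum_{m>0}\frac{(\gamma z)^m}mH^i_{-m}\Big)\exp\Big(-\sum_{m>0}\frac{1-p^{*m}}{1-p^m}\frac{z^{-m}}mH^i_m\Big)\Sigma z^{\omega_i},$$
$$\Psi^*_0(z,\lambda)=\exp\Big(-\sum_{m>0}\frac{1-p^m}{1-p^{*m}}\frac{z^m}mH^i_{-m}\Big)\exp\Big(\sum_{m>0}\frac{(\gamma z)^{-m}}mH^i_m\Big)z^{-\omega_i}\Sigma^{-1}.$$

**(2) Factorization.** For $a\in\mathcal V'$ and homogeneous $b\in\mathcal V$,
$$L_{\bar a\bar b}(z,\lambda)=\Big[\xi(z_2/z_1)^{-1}\Psi^*_b(z_1,\lambda)\Phi_a(z_2,\lambda+\operatorname{wt}b)\Big]_{z_1=z,\ z_2=q^cz},\tag{5.1}$$
and the series in brackets is polynomial.

Assume now (I) or (II). Then $\mathcal V=W$ and $\mathcal V'=W^*$, and the following also hold.

**(3) Half current formulas.** With $K=L_{00}$,
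$$\Psi^*_b(z,\lambda)=\big[\Psi^*_0(z_2,\lambda)\,\mathbf E_{0b}(z_1,\lambda)\big]_{z_1=z_2=z},\tag{5.2}$$
$$\Phi_a(\gamma z,\lambda+\mu)=\big[\Phi_0(\gamma z_2,\lambda)\,K(z_1)^{-1}\mathbf F_{a0}(z_1,\lambda)K(z_1)\big]_{z_1=z_2=z}.\tag{5.3}$$
The series in brackets are rational, and regular at $z_1=z_2$.

**(4) Commutation relations.** As rational functions,
$$\check R(z_1/z_2,\lambda+h)\,\rho_+(z_1,z_2)\Phi(z_1,\lambda)\Phi(z_2,\lambda)=\rho_+(z_2,z_1)\Phi(z_2,\lambda)\Phi(z_1,\lambda),\tag{5.4}$$
$$\rho_-(z_1,z_2)\Psi^*(z_1,\lambda)\Psi^*(z_2,\lambda+h^{(1)})=\rho_-(z_2,z_1)\Psi^*(z_2,\lambda)\Psi^*(z_1,\lambda+h^{(1)})\,\check R(z_1/z_2,\lambda),\tag{5.5}$$
$$\xi(z_2/z_1)^{-1}\Psi^*(z_1,\lambda)\Phi(z_2,\lambda+h^{(1)})=(z_2/z_1)^\kappa\,\xi(z_1/z_2)^{-1}\Phi(z_2,\lambda)\Psi^*(z_1,\lambda).\tag{5.6}$$
The $R$-matrix has nome $p$ in (5.4) and nome $p^*$ in (5.5).

*Proof.* (1) The weights of $\mathcal F$ lie in $-Q_+$, so only $\mathcal F^0$ acts on the lowest components. By (3.3) and (4.1),
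$$\Phi_0(z,\lambda)=\exp\Big(-\sum_{m>0}\frac{p^m-p^{*m}}{1-p^m}\frac{z^{-m}}mH^i_m\Big)\phi(z),\qquad
\Psi^*_0(z,\lambda)=\psi(z)\exp\Big(\sum_{m>0}\frac{p^m-p^{*m}}{1-p^{*m}}\frac{z^m}mH^i_{-m}\Big).$$
Normal ordering gives the stated formulas.

(2) Rewrite (3.1) as
$$\mathcal F^{12}(\lambda)^{-1}\mathcal F^{23}(\lambda+h^{(1)})=(\Delta\otimes1)\mathcal F\cdot(1\otimes\Delta)\mathcal F^{-1}.$$
Insert this between $\Psi^*(z_1)$ and $\Phi(z_2)$, and use their intertwining properties. For any pair of vertex operators this gives
$$\Psi^*(z_1,\lambda)\Phi(z_2,\lambda+h^{(1)})=\mathcal F(\lambda)\,\Psi^*(z_1)\Phi(z_2)\,\mathcal F(\lambda)^{-1}.\tag{5.7}$$
Since $PL(z,\lambda)=\mathcal F\,PL^+(z)\,\mathcal F^{-1}$, Proposition 4.3 implies (5.1).

(3) Write $R=\sigma\bar R$, where $\sigma$ is the eigenvalue of $R$ on $w_0\otimes w_0$. Since $\check R(1)=1$, the matrix $\bar R(x,\lambda)$ is regular at $x=1$, with value $P$.

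Apply (3.6) to $w_0$ in the first space, and pair with $a\otimes w_0^*$. The result is that
$$K(z_1)^{-1}\sigma^{-1}\Phi_0(\gamma z_2,\lambda)L_{a0}(z_1,\lambda)$$
is a sum of entries of $\bar R(z_1/z_2,\lambda+h)$ times products $K(z_1)^{-1}L_{a'0}(z_1)\Phi_{a''}(\gamma z_2)$. These products are polynomial, because modulo $p^{*n}$ the operator $L$ lowers the depth by a bounded amount. So the expression is rational, and at $z_1=z_2=z$ it equals $\Phi_a(\gamma z,\lambda+\mu)$. The case $a=w_0^*$ of the same relation reads $K^{-1}\sigma^{-1}\Phi_0=\Phi_0K^{-1}$. Since $L_{a0}=\mathbf F_{a0}K$, we get (5.3).

For (5.2), multiply (3.7) on the right by $\bar R^{-1}$, apply it to $b\otimes w_0$, and pair with $w_0^*$. This shows that $K(z_1)^{-1}\sigma\,\Psi_0^*(z_2)L_{0b}(z_1,\lambda+\mu)$ is rational, with value $\Psi_b^*(z,\lambda+\mu)$ at $z_1=z_2=z$. Now use $K^{-1}\sigma\Psi_0^*=\Psi_0^*K^{-1}$ and $L_{0b}=K\mathbf E_{0b}$.

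(4) Consider first the untwisted operators. By the remark after Lemma 4.2, each component of $\rho_+(z_1,z_2)\Phi(z_1)\Phi(z_2)$ is obtained from the lowest one by the adjoint action, with rational coefficients. So it is rational. The two sides of the untwisted (5.4) are intertwiners with the same lowest component, by Section 4.2, and hence they are equal. The same argument proves the untwisted (5.5). The untwisted (5.6) follows from (4.5) and the first part of the proof of Proposition 4.3.

Now twist. By (3.1),
$$\Phi(z_1,\lambda)\Phi(z_2,\lambda)=\mathcal F^{23}(\lambda+h)\,(1\otimes\Delta)\mathcal F\cdot\Phi(z_1)\Phi(z_2),$$
$$\Psi^*(z_1,\lambda)\Psi^*(z_2,\lambda+h^{(1)})=\Psi^*(z_1)\Psi^*(z_2)\cdot(\Delta\otimes1)\mathcal F^{-1}\,\mathcal F^{12}(\lambda)^{-1}.$$
The operator $\check R(x)$ commutes with coproducts, and $\check R(x,\lambda)=\mathcal F\check R(x)\mathcal F^{-1}$. This gives (5.4) and (5.5). Finally, (5.6) follows from (5.7). Q.E.D.

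*Remark.* Take $\mathfrak g=\mathfrak{sl}_N$ and $i=N-1$. At level $k$, the module $W$ is the $k$-th symmetric power of $\mathbb C^N$. For $k=1$,
$$\kappa=\frac{N-1}N,\qquad\xi(x)=\frac{(q^{2N-1}x;q^{2N})_\infty}{(qx;q^{2N})_\infty}.$$
The oscillator parts in (1) are then exactly those of [KK, Theorem 6.2], and $\xi$ is the contraction listed in Appendix A there. That paper attaches fractional powers of $z$ to the currents and shifts $L$ by a period. We have not recomputed its closed integrals for the half currents of non-simple roots, and we do not use them.

## 6 Integrable Modules

Let $W_{i,l}$ be the module $W$ for $c=d_0l$, where $l\ge1$ is an integer. We call it a KR module of level $l$. If $\mathfrak g$ is simply laced, every KR module is of this form up to a spectral shift. In this section $M$, $M'$ and $M_r$ are irreducible integrable highest weight modules.

**Lemma 6.1.** Let $M$ and $M'$ have level $l$, and let $W=W_{i,l}$. Every type II vertex operator $W\otimes M'\to\overline M$ is zero or a multiple of $\Psi^*$, and in the second case $M'\cong M^+$.

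*Proof.* The lowest component $y$ determines the operator. By (2.4) it satisfies the same relation (4.3) as $\psi$.

Let $x$ be a mode of one of the currents that kill $w_0$ in (4.2). By (2.4), $\Delta(x)(w_0\otimes v)=w_0\otimes x'v$, where $x'\in\mathcal N^+$ depends only on $x$ and the level. Hence $xy=yx'$. The injective operator $\psi:M'\to\overline{M'^-}$ satisfies the same identity, and also (4.4). This determines the action of $x'$ on $M'$, and shows that $y$ satisfies (4.4).

Put $Y=\psi_-^{-1}y\,\psi_+^{-1}\Sigma:M'^-\to\overline M$. It has weight zero. By (4.3) it commutes with the $H_{j,m}$, and by (4.4) and (2.1) it commutes with $\mathcal N^+$. Its graded components are maps of weight zero between finite dimensional $U_q(\mathfrak g)$-modules that commute with the $E_j$. So they commute with the $F_j$ as well. These elements generate $U$. Hence $Y$ is $U$-linear, and it is zero or an isomorphism onto $M$. Q.E.D.

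We say that the $L$-operator of $W$ *factorizes* on $M$ if there are finitely many vertex operators $\Phi_r:M\to M_r\otimes W$ and $\Psi_r^*:W\otimes M_r\to M$, and series $g_r(x)\in x^{a_r}\mathbb C[[x]]$, such that
$$\sum_rg_r(z_2/z_1)\,\Psi^*_r(z_1,\lambda)\Phi_r(z_2,\lambda+h^{(1)})$$
is polynomial and equals $PL(z_1,\lambda)$ at $z_2=q^cz_1$.

**Theorem 6.2.** Let $M$ have level $k\ge1$. The $L$-operator of $W_{i,l}$ factorizes on $M$ if and only if $l\le k$.

*Proof.* By (5.7) it suffices to treat the untwisted operators. The case $l=k$ is Proposition 4.3 together with Proposition 4.4.

Let $l<k$ and $M=V(\Lambda)$. The weight $\Lambda-l\Lambda_0$ has positive level, so it is Weyl conjugate to a dominant weight $\Lambda'$. By the PRV theorem [Ku, Ma], if $\Lambda_1,\Lambda_2$ are dominant and $\Lambda_1+w\Lambda_2$ is dominant, then $V(\Lambda_1+w\Lambda_2)$ is a summand of $V(\Lambda_1)\otimes V(\Lambda_2)$. So $M$ is a summand of $N_1\otimes N_2$, where $N_1=V(l\Lambda_0)$ and $N_2=V(\Lambda')$.

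Let $C$ act on $N_n$ as $\gamma_n$, and let $\Phi,\Psi^*,\xi$ refer to $N_1$. Put
$$\widetilde\Psi^*(z)=\Psi^*(z)\otimes1,\qquad\widetilde\Phi(z)=\big(1\otimes PL^+_{N_2}(z/\gamma_2)\big)\big(\Phi(z/\gamma_2)\otimes1\big).$$
These are vertex operators between $N_1\otimes N_2$ and $N_1^+\otimes N_2$. By Proposition 4.3,
$$\xi\big(z_2/(\gamma_2z_1)\big)^{-1}\widetilde\Psi^*(z_1)\widetilde\Phi(z_2)$$
is polynomial. At $z_2=\gamma_1\gamma_2z_1$ it equals $(1\otimes PL^+_{N_2}(\gamma_1z_1))(PL^+_{N_1}(z_1)\otimes1)$. This is $PL^+(z_1)$ on $N_1\otimes N_2$, because $(1\otimes\Delta)\mathcal R=\mathcal R^{13}\mathcal R^{12}$.

Restrict and project to $M$, and decompose $N_1^+\otimes N_2$ into irreducible modules. Only finitely many isomorphism classes occur, each with finite multiplicity at each depth. The space of vertex operators between two irreducible modules is finite dimensional, since such an operator is determined by its matrix element between highest weight vectors [DJO]. Collecting terms gives the required finite sum.

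Now let $l>k$. We show that every type II vertex operator $W_{i,l}\otimes M'\to\overline M$ vanishes. Suppose one does not. Let $y$ be its lowest component and $v'$ the highest weight vector of $M'$. The $E_j$, including $E_0$, generate $W_{i,l}$ from $w_0$, and $W_{i,l}\otimes v'$ generates $W_{i,l}\otimes M'$. Hence $yv'\ne0$. Let $u$ be its component of least depth.

Write the translation by $\omega_i$ as $\pi s_{j_r}\cdots s_{j_1}$, with $\pi$ a diagram automorphism and the word reduced. Then $j_1=i$. Some letter $j$ of this word has $\Lambda_j$ of level one. Indeed, either $0$ occurs, or $\omega_i$ is minuscule and we take $j=i$. Let $v$ be the highest weight vector of $N=V((l-k)\Lambda_j)$.

Tensoring our operator with the identity of $N$ gives a vertex operator at level $l$. Apply Lemma 6.1 to the submodule generated by $v'\otimes v$ and to each irreducible summand of $M\otimes N$. The term of least depth of $\psi(v'\otimes v)$ is $\Sigma^{-1}(v'\otimes v)$. Therefore
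$$u\otimes v=T_{j_1}^{-1}\cdots T_{j_r}^{-1}v''$$
for a highest weight vector $v''\in M\otimes N$.

This extremal vector is killed by $F_{j_1}$, which forces $F_{j_1}v=0$. Hence $T_{j_1}(u\otimes v)=T_{j_1}u\otimes v$, and we can repeat the argument with $j_2,\dots,j_r$. In particular $F_jv=0$, contrary to the choice of $N$. Q.E.D.

**Corollary 6.3.** The $L$-operator of the vector representation of $U_{q,p}(\widehat{\mathfrak{sl}}_N)$ factorizes on every irreducible integrable highest weight module of positive level.

*Remark.* Theorem 6.2 decides the factorization for all KR modules in simply laced types. At a short node it does not cover KR modules whose string length is not a multiple of $d_0/d_i$. For non-integrable modules with $\gamma^2\in q^{\mathbb Z}$, we have proved only parts (1) and (2) of Theorem 5.1. Twisted affine algebras and convergence in $p$ are not treated.

## Appendix A. Proof of Proposition 3.1

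The twistor $\mathsf F=\cdots\theta^2(\mathcal C^{-1})\theta(\mathcal C^{-1})$ satisfies (3.1) by [JKOS1, Theorem 2.2]. The equation $\mathsf F=\theta(\mathsf F\mathcal C^{-1})$ determines its homogeneous components as rational functions of $t$. So (3.1) is, in each component, an identity of rational functions.

By fact (a), $\mathsf FJ_n^{-1}$ satisfies (3.1) for the coproduct $T^n\Delta T^{-n}$. Let $T$ also act by $t^\beta\mapsto t^{\tau\beta}$. It then commutes with $\theta$ and with the dynamical shift. Hence
$$\mathcal F_n=T^{-n}(\mathsf FJ_n^{-1})$$
satisfies (3.1) for $\Delta$. It has constant term $1$, and its affine weights lie in the image under $\tau^{-n}$ of the positive affine root cone.

Put $\mathcal C_+=q^\Omega\mathcal A^{21}q^{-\Omega}$. From (2.3) and $\mathcal J=T^n(\mathcal J)J_n$ we obtain
$$\mathcal F_n\mathcal A_n=\theta(\mathcal F_n\mathcal B_n),\qquad\mathcal A_n=T^{-1}(J)\cdots T^{-n}(J),\qquad\mathcal B_n=\mathcal J^{-1}\mathcal C_0^{-1}T^{-n}(\mathcal C_+)^{-1}.$$
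The series $\mathcal A_n$ has degrees $\le0$ and agrees with $\mathcal A$ in degrees $>-n$. The series $\mathcal B_n$ has degrees $\ge0$ and agrees with $\mathcal B=\mathcal J^{-1}\mathcal C_0^{-1}$ in degrees $<n$.

The component $X_\beta$ of $\mathcal F_n$ of affine weight $\beta\ne0$ satisfies
$$X_\beta=(1-\theta)^{-1}\sum_{\beta'\ne0}\Big(\theta(X_{\beta-\beta'}\mathcal B_{n,\beta'})-X_{\beta-\beta'}\mathcal A_{n,\beta'}\Big).\tag{A.1}$$
Expand in $p^*$, and let $m,m'$ be the degrees of $\beta,\beta'$. On this component, $(1-\theta)^{-1}\theta$ has order $\max(m,0)$ and $(1-\theta)^{-1}$ has order $\max(-m,0)$.

Assume by induction along the cone that $X_{\beta-\beta'}$ has order at least $|m-m'|$. In the first term $m'\ge0$, and in the second $m'\le0$. So each term of (A.1) has order at least $\max(|m|,|m'|)$. In particular, $X_\beta$ has order at least $|m|$.

Modulo $p^{*n}$ we may therefore keep only $|m|,|m'|<n$, and replace $\mathcal A_n,\mathcal B_n$ by $\mathcal A,\mathcal B$. The nonconstant terms of $\mathcal A$ and $\mathcal B$ have weight in $-Q_+$, and positive degree when the weight is zero. Thus $X_\beta\equiv0$ unless its weight lies in $-Q_+$. The reduced recursion then determines $X_\beta$ modulo $p^{*n}$, by induction first on the height and then on the degree.

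It follows that $\mathcal F_{n'}\equiv\mathcal F_n$ modulo $p^{*n}$, in every component, for $n'\ge n$. The limit $\mathcal F$ satisfies (3.1) and (3.2), and has the stated weights and orders. Its part of weight zero solves $\mathcal F^0=\theta(\mathcal F^0\mathcal C_0^{-1})$, whose solution is (3.3). It is invertible, since $\mathcal F^0$ is invertible and the other terms have strictly negative weight. Q.E.D.

## Appendix B. The Half Currents

Put $G=\mathcal F\mathcal J^{-1}(\mathcal F^0)^{-1}$. Its part of weight zero is $1$, and (3.2) reads $\mathcal F\mathcal A=\theta(G)\mathcal F^0$. By (2.3),
$$\mathcal F^{21}\mathcal R\mathcal F^{-1}=\theta(G)^{21}\cdot(\mathcal F^0)^{21}q^{-\Omega}\mathcal C_0(\mathcal F^0)^{-1}\cdot G^{-1}.$$
This is the decomposition $\mathbf F\mathbf K\mathbf E$.

On $W_z\otimes M$ the product $\mathcal T=\mathcal J\mathcal A$ is well defined, since $\mathcal A$ has only annihilation modes on $M$. Its entries are series in $\mathcal N^+$, and
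$$\mathbf E=\widetilde{\mathcal T}\,\theta(\mathbf E),\qquad\widetilde{\mathcal T}=\mathcal F^0\mathcal T(\mathcal F^0)^{-1}.\tag{B.1}$$
Here $\mathcal F^0=\exp\sum c_m\,a^j_m\otimes H_{j,-m}$, where $a^j_m$ is the action of $H^j_m$ on $W_z$ and $c_m=p^{*m}\gamma^m/(1-p^{*m})$.

Let the subscripts $L$ and $R$ denote left and right multiplication. Suppressing the indices $j,m$, conjugation by $\mathcal F^0$ is
$$\exp\Big(\sum c\,a_R(H_L-H_R)\Big)\exp\Big(\sum c\,H_L(a_L-a_R)\Big).$$
By Lemma 2.1, $\mathcal T$ commutes with $\Delta^0(H^j_m)$. So $a_L-a_R$ acts on $\mathcal T$ as $-\operatorname{ad}H^j_m$ on its entries.

By (2.1), the second exponential therefore replaces each product $x^+_{j_1}(w_1)\cdots x^+_{j_r}(w_r)$ by $e_{j_1}(w_1)\cdots e_{j_r}(w_r)$, times a scalar series that comes from normal ordering. The first exponential only multiplies such products by matrix-valued functions of the $w_n$. Hence the entries of $\widetilde{\mathcal T}$ are series in the modes of the $e_j$.

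On the coefficient of $z^m$ in an entry of nonzero weight, $\theta$ is a scalar different from $1$. So (B.1) proves the claim for $\mathbf E$ by induction on the height. In weight $-\alpha_j$, fact (b) gives $\widetilde{\mathcal T}=-(q_j-q_j^{-1})\sum_lz^lf_{j,l}\otimes e_{j,-l}$. Dividing by $1-\theta$ gives (3.5).

For $\mathbf F$, work on $M\otimes W_z$. There $\mathcal A^{-1}\mathcal J^{-1}$ is well defined, and
$$G=\theta(G)\,\mathcal F^0\mathcal A^{-1}\mathcal J^{-1}(\mathcal F^0)^{-1}.$$
The same computation, using $\Delta^0(H^j_{-m})$, replaces each $x_j^-(w)$ by $f_j(w)$. Q.E.D.

## Appendix C. Proof of Lemma 4.2 in Case (II)

The idea, familiar from [HJ, Ne], is that a distant zero of the $\ell$-weight does not affect the character.

For $e=1,2$, let $V_e(\gamma)$ be the simple module with lowest $\ell$-weight $\eta^e$. Then $V_1=W$, and $V_2$ is a subquotient of $W\otimes W$. Shift the spectral parameter so that $\eta_i(u)=\gamma^{-1}(u-\gamma^2)/(u-1)$.

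The dimension of the weight space $e\mu+\beta$ of $V_e(\gamma)$ is the rank of the form $\langle n'n\rangle_\gamma$ on $\mathcal N^-_{-\beta}\times\mathcal N^+_\beta$. Here the brackets denote the expectation value in the lowest vector.

Compute this form on $n=x^+_{j_1}(w_1)\cdots x^+_{j_r}(w_r)$ from the Drinfeld relations. Each current $x^+_{j_n}(w_n)$ turns into a Cartan current, which contributes an expansion of $\eta_{j_n}(w_n)^e$. All other factors are independent of $\gamma$. Hence
$$\langle n'n\rangle_\gamma=\Lambda(n',P_\gamma n),\qquad P_\gamma=\prod_{j_n=i}\gamma^{-e}(w_n-\gamma^2)^e,$$
where $\Lambda$ does not depend on $\gamma$. The symmetric polynomial $P_\gamma$ acts on $\mathcal N^+_\beta$ through the operators $\operatorname{ad}H^i_m$.

The constant $1$ is a linear combination of finitely many $P_\gamma$. So $\Lambda$ is a linear combination of finitely many of the forms $\langle\ \rangle_\gamma$. Like them, it has finite rank, and symmetric polynomials can be moved from one argument to the other. The argument of Lemma 4.1, with $(w-1)^e$ in place of $w-\gamma^{-1}$, shows that it is supported on a finite subset of $(q^{\mathbb Z})^r$.

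Therefore $P_\gamma$ is invertible modulo the kernel of $\Lambda$ if $\gamma^2\notin q^{\mathbb Z}$, and also if $\gamma=q_i^s$ with $s$ large. For all these $\gamma$ the rank equals that of $\Lambda$.

For $\gamma=q_i^s$, Lemma 4.1 shows that $V_2$ and $V_1\otimes V_1$ have weight spaces of equal dimension. The same then holds for $\gamma^2\notin q^{\mathbb Z}$, so $W\otimes W=V_2$. Q.E.D.
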